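\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.0cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\A{\mathrm{A}}\def\Sy{\mathrm{S}}\def\M{\mathrm{M}}
\def\PSL{\mathrm{PSL}}\def\PSU{\mathrm{PSU}}\def\PSp{\mathrm{PSp}}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\Sp{\mathrm{Sp}}
\def\AGL{\mathrm{AGL}}\def\GaL{\mathrm{\Gamma L}}\def\POm{\mathrm{P\Omega}}
\def\Aut{\mathrm{Aut}}\def\Out{\mathrm{Out}}\def\soc{\mathrm{soc}}
\def\mz{\mathbb{Z}}\def\F{\mathbb{F}}

\begin{document}
\title{Non-abelian simple groups with a non-normal symmetric\\ Cayley graph of prime valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Feng, Yin and Wang proved that a non-abelian simple group with a connected non-normal symmetric Cayley graph of valency $7$ is $\A_{n-1}$ for one of fifteen values of $n$. We give a necessary and sufficient condition for a non-abelian simple group to have such a graph of valency $p$, for every prime $p\ge7$. For $p=7$, exactly fourteen of the fifteen values occur; the exception is $n=84$, for which an example had been claimed. The main step shows that every $p$-valent vertex stabilizer $H$ satisfying two elementary necessary conditions is the vertex stabilizer of $\A_{|H|}$ acting on a Cayley graph of $\A_{|H|-1}$. We also exclude all the classical groups in the list of candidates of Li and Lu.
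\end{abstract}

\section{Introduction}

Groups and graphs are finite, and graphs are simple and undirected. A graph $\Gamma$ is \emph{$X$-arc-transitive} if $X\le\Aut(\Gamma)$ is transitive on the ordered pairs of adjacent vertices, and \emph{symmetric} if this holds for $X=\Aut(\Gamma)$. It is a \emph{Cayley graph} on $G$ if $G\le\Aut(\Gamma)$ is regular on the vertices. Such a Cayley graph is \emph{normal} if $G\unlhd\Aut(\Gamma)$.

Fang, Ma and Wang~\cite{FMW} showed that, for each prime $p$, only finitely many non-abelian simple groups $G$ have a connected non-normal symmetric Cayley graph of valency $p$, and they raised the problem of finding them. For $p=3$ the only group is $\A_{47}$, by Xu {\em et al.}~\cite{XFWX}. For $p=5$, Du {\em et al.}~\cite{DFZ} obtained a list of alternating groups. For $p=7$, after work of Pan {\em et al.}~\cite{PYL} and Li {\em et al.}~\cite{LMZ}, Zhang {\em et al.} proved the following.

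\begin{theorem}[{\cite[Theorem 1.2]{ZFYW}}]\label{th:ZFYW}
Let $\Gamma$ be a connected non-normal symmetric Cayley graph of valency $7$ on a non-abelian simple group $G$. Then $G=\A_{n-1}$ lies in an arc-transitive normal subgroup $\A_n$ of $\Aut(\Gamma)$, where $n$ is $84$ or one of
\begin{equation}\label{eq:list}
7,\ 21,\ 63,\ 168,\ 1344,\ 2520,\ 2688,\ 4032,\ 5040,\ 64512,\ 907200,\ 1814400,\ 3628800,\ 2^{24}\cdot63 .
\end{equation}
\end{theorem}

For $p\ge11$, Yin {\em et al.}~\cite{YFZC} listed the candidates for $G$ when the vertex stabilizer is solvable. Li and Lu~\cite{LL} did so when it is insolvable, and their list contains twelve families of classical groups. These lists give necessary conditions only.

The aim of this paper is a condition that is also sufficient, for all $p\ge7$. A \emph{$p$-triple} $(H,B,\tau)$ consists of a group $H$, a subgroup $B$ of index $p$, and $\tau\in\Aut(B)$ with $\tau^2=1$, such that no nontrivial $\tau$-invariant subgroup of $B$ is normal in $H$. By the standard correspondence between amalgams and graphs (see~\cite{PSV}), the groups $H$ in $p$-triples are exactly the vertex stabilizers of those arc-transitive groups of connected $p$-valent graphs in which some involution reverses an edge.

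\begin{theorem}\label{th:main}
Let $p\ge7$ be a prime. A non-abelian simple group $G$ has a connected non-normal symmetric Cayley graph of valency $p$ if and only if one of the following holds:
\begin{enumerate}[\rm (1)]
\item $G=\A_{n-1}$ with $n=pk\ell$, where $k\mid\ell\mid p-1$, and either $\ell$ is odd, or $k$ is even and $4\mid\ell$;
\item $G=\A_{n-1}$ with $n=|H|$ for some $p$-triple $(H,B,\tau)$ with $H$ insolvable;
\item $|G|=p+1$;
\item $(G,p)=(\A_5,11)$, $(\A_5,29)$ or $(\M_{22},23)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:seven}
A non-abelian simple group has a connected non-normal symmetric Cayley graph of valency $7$ if and only if it is $\A_{n-1}$ for one of the fourteen numbers $n$ in~\eqref{eq:list}.
\end{corollary}

\begin{corollary}\label{co:explicit}
The numbers $n$ in Theorem~\ref{th:main}(2) include
\[
p!/2,\qquad p!,\qquad p!(p-1)!/4,\qquad p!(p-1)!/2,\qquad p!(p-1)!,
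\]
together with $660$, $7920$, $39600$, $5702400$ if $p=11$, and $|\M_{23}|$, $|\M_{23}||\M_{22}|$ if $p=23$. There are no others unless $p=(q^d-1)/(q-1)$ for a prime power $q$.
\end{corollary}

For primes $p=(q^d-1)/(q-1)\ge13$ we leave (2) as a condition on the vertex stabilizer, and do not convert it into a list of integers. The graphs in (1) and (2) come from the next theorem.

\begin{theorem}\label{th:exist}
Let $p\ge7$ be a prime and $H$ a group of order $n$. There is a connected $\A_n$-arc-transitive graph of valency $p$, with vertex stabilizer $H$, on whose vertices $\A_{n-1}$ is regular, if and only if
\begin{enumerate}[\rm (a)]
\item $H\cong(\mz_p\rtimes\mz_\ell)\times\mz_k$, with $\mz_p\rtimes\mz_\ell\le\AGL(1,p)$ and $k,\ell$ as in Theorem~\ref{th:main}(1); or
\item $H$ is insolvable and belongs to a $p$-triple $(H,B,\tau)$.
\end{enumerate}
\end{theorem}

Our results disagree with two earlier statements. A graph with $(p,n)=(7,84)$ is claimed in \cite[Example 5.3]{PYL}, but the short parity argument of Lemma~\ref{lm:nec} shows that none exists. In the arXiv version of that example the printed permutation $g$ is even, but it is the odd permutation $g\cdot(72,84)$ that interchanges the involutions $x$ and $y^3$. Also, for $p=13$, part~(1) contains $n=104$ and $n=624$, which are absent from the list announced in~\cite{LZL}.

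Generating an alternating group by a regular subgroup and an involution is a familiar source of non-normal Cayley graphs; see for instance \cite{CXZ,PXY,PYL}, and \cite{FMW} for the case $n=p$. For insolvable $H$ we choose the involution at random. The key is Lemma~\ref{lm:count}, which bounds the probability of a block system without counting the subgroups of $H$.

\section{Preliminaries}

We write $m_r$ and $m_{r'}$ for the $r$-part and the $r'$-part of an integer $m$, and $O_r(X)$ for the largest normal $r$-subgroup of $X$. We use the coset graph construction in the following form. Let $X=\langle H,t\rangle$ be non-abelian simple, with $H<X$ and $t^2=1$. Then the graph on the right cosets of $H$, with $Hx\sim Hy$ when $yx^{-1}\in HtH$, is connected and $X$-arc-transitive of valency $|H:H\cap H^t|$. A subgroup $G$ is regular on its vertices if and only if $X=GH$ and $G\cap H=1$.

The first proposition collects the known structure of vertex stabilizers. It is due to Weiss~\cite{Weiss} and Trofimov~\cite{Tro}; see also \cite[Section 2]{LL} and \cite{YFZC}, and \cite{GLH} for $p=7$. It applies in particular to $p$-triples.

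\begin{proposition}\label{pro:stab}
Let $H$ and $B$ be the stabilizers of a vertex $v$ and of an arc $(v,u)$ in an arc-transitive group of a connected graph of prime valency $p\ge7$. Let $L=H/N$ be the group induced by $H$ on the neighbours of $v$, and let $S=\soc(L)$. Then $p\nmid|B|$, every prime divisor of $|H|$ divides $|L|$, and one of the following holds.
\begin{enumerate}[\rm (1)]
\item $L=\mz_p\rtimes\mz_\ell\le\AGL(1,p)$ and $H\cong L\times\mz_k$ with $k\mid\ell$.
\item $S=\A_p$, and $H$ is $\A_p$, $\Sy_p$, $\A_p\times\A_{p-1}$, $(\A_p\times\A_{p-1}).2$ or $\Sy_p\times\Sy_{p-1}$.
\item $p=11$ or $23$, and $H$ is $\PSL(2,11)$, $\PSL(2,11)\times\A_5$, $\M_{11}$, $\M_{11}\times\A_6$, $\M_{11}\times\M_{10}$, $\M_{23}$ or $\M_{23}\times\M_{22}$.
\item (The projective case.) $S=\PSL(d,q)$ and $p=(q^d-1)/(q-1)$, where $q=r^f$, $r$ and $d$ are primes, $(d,q-1)=1$ and $f$ is a power of $d$. The kernel of $N$ on the neighbours of $u$ is an $r$-group, and $Q=O_r(H)$ has order $1$, $q^{d-1}$, $q^d$, $q^{d(d-1)/2}$, $q^{d(d-1)}$, $q^{d+1}$ (with $d=2$ or $q=2$), $q^{20}$ (with $d=3$, $r=2$), or $2^{30}$ (with $d=5$, $q=2$).

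If $p=7$, then either $H/Q\cong\SL(3,2)$ and $Q\in\{1,\mz_2^3,\mz_2^4\}$, or $H/Q\cong\SL(3,2)\times\Sy_3$ and $|Q|\in\{2^2,2^6,2^{20}\}$.
\end{enumerate}
\end{proposition}

In case (4), the action on the neighbours of $u$ identifies $N/Q$ with a normal subgroup $\widehat N$ of $L_u/O_r(L_u)$. The latter group lies between $\GL(d-1,q)$ and $\GaL(d-1,q)$.

The next proposition lists the entries of the tables of Liebeck, Praeger and Saxl that concern our groups $H$.

\begin{proposition}[{\cite[Theorem 1.1]{LPS}}]\label{pro:LPS}
Let $H$ be as in Theorem~\ref{th:exist}(a) or (b). Suppose that $H$ is a regular subgroup of an almost simple primitive group $X$ of degree $n$ with $\A_n\not\le X$. Then one of the following holds:
\begin{enumerate}[\rm (1)]
\item $\soc(X)=\PSL(m,s)$ acts on projective points, and $H\le\GaL(1,s^m)/\F_s^*$;
\item $H\le\AGL(1,p)$, and $\soc(X)$ is $\A_p$ acting on $2$-subsets, $\PSL(2,p)$, $\PSL(5,2)$, $\M_{11}$ or $\M_{23}$;
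\item $\soc(X)=\PSU(3,8)$ and $n=513$;
\item $\soc(X)=\A_m$ with $m\ge p+2$, $H\cong\A_p$ or $\Sy_p$, and $H'$ fixes $m-p$ of the $m$ letters;
\item $\soc(X)=\PSL(5,2)$ with point stabilizer $\mz_{31}\rtimes\mz_5$, and $H$ is parabolic of order $64512$;
\item $\soc(X)=\Sp(6,4)$ or $\Omega^+(8,4)$, $X$ acts on the $16320$ non-singular points of an $8$-dimensional orthogonal space over $\F_4$, and $H=\SL(2,16).4$.
\end{enumerate}
\end{proposition}

For $p\ge 11$ we start from the following two reductions.

\begin{proposition}\label{pro:red}
Let $\Gamma$ be a connected non-normal symmetric Cayley graph of prime valency $p\ge11$ on a non-abelian simple group $G$, and let $v$ be a vertex.
\begin{enumerate}[\rm (1)]
\item {\rm(\cite{YFZC})} If $\Aut(\Gamma)_v$ is solvable, then either $(G,p)$ is as in Theorem~\ref{th:main}(4), or $G=\A_{n-1}$ lies in an arc-transitive subgroup $\A_n$ of $\Aut(\Gamma)$.
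\item {\rm(\cite[Theorems 1 and 2]{LL})} If $\Aut(\Gamma)_v$ is insolvable, then $\Aut(\Gamma)$ has a perfect arc-transitive normal subgroup $X$, with intransitive solvable radical $R$, such that $T=X/R$ is simple and $RG<X$. Moreover, $(T,G)=(\A_n,\A_{n-1})$ with $p\mid n$, or $\Gamma$ is complete, or $(T,G)$ is in Table~\ref{tb:LL} with $p=(q_0^d-1)/(q_0-1)$.
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\centering
\caption{Lines 3--14 of \cite[Table 1]{LL}, merged and with some restrictions dropped}\label{tb:LL}
\begin{tabular}{llll}
\hline
Row&$T$&$G$&Conditions\\ \hline
1&$\PSU(2m,q)$&$\PSU(2m-1,q)$&$d=2$, $q_0=q^m$, $m\ge2$\\
2&$\POm^-(10,q)$&$\PSU(5,q)$&$d=2$, $q_0=q^4$, $q\ge4$\\
3&$\Sp(6,q)$&$\mathrm G_2(q)$, $\SL(2,q^3)$&$d=2$, $q_0=q^2$\\
4&$\Omega(2m+1,q)$&$\POm^-(2m,q)$&$q_0^d=q^m$, $m\ge2$\\
5&$\POm^+(2m,q)$&$\Omega(2m-1,q)$&$q_0^d=q^m$, $m\ge4$\\
6&$\POm^+(2m,q)$&$\POm^-(2m-2,q)$&$d$ odd, $q_0^d=q^m$, $m\ge5$\\
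7&$\PSL(m,q)$&$\PSL(m-1,q)$&$d$ odd, $q_0^d=q^m$, $m>d$\\
8&$\PSL(d+1,q)$&$\PSL(a,q^b)$, $\PSp(a,q^b)$,&$d$ odd, $q_0=q$, $ab=d+1$,\\
&&$\POm^-(a,q^b)$ $(a\ge8)$, $\mathrm G_2(q^b)'$ $(a=6)$&$q$ even if $b=1$\\ \hline
\end{tabular}
\end{table}

\begin{proposition}[{\cite[Theorems 1.2 and 1.3]{LWX}}]\label{pro:LWX}
Let $T=GH$ be a simple classical group, with $G$ and $H$ proper insolvable subgroups. Suppose that every prime divisor of $|G\cap H|$ divides the order of the Schur multiplier of $T$. Then either $T=\Omega(7,3)$, or $|T|$ has no prime divisor greater than $7$.
\end{proposition}

Indeed, the other groups allowed by \cite[Theorem 1.3]{LWX} are $\SL(4,4)$, $\PSU(4,4)$, $\Sp(4,4)$, $\Sp(6,4)$ and $\Omega^+(8,4)$. They have trivial multiplier, and by \cite[Theorem 1.2]{LWX} they have no exact factorization with two insolvable factors.

\section{Proof of Theorem~\ref{th:exist}}

We begin with the easy direction.

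\begin{lemma}\label{lm:nec}
If a graph as in Theorem~\ref{th:exist} exists, then (a) or (b) holds.
\end{lemma}

\begin{proof}
The group $H$ is regular on the $n$ letters. Let $B<H$ be the stabilizer of an arc and $E$ that of its edge. Then $B$ has $p$ orbits on the letters, and $E$ fixes one of them because $|E:B|=2$. So the stabilizer in $E$ of a suitable letter is generated by an involution $t\notin B$. Conjugation by $t$ gives a $p$-triple, and (b) holds if $H$ is insolvable.

Let $H$ be as in Proposition~\ref{pro:stab}(1) with $\ell$ even. A regular group with a nontrivial cyclic Sylow $2$-subgroup contains an odd permutation, so $k$ is even. Suppose $4\nmid\ell$. Then the Sylow $2$-subgroup $V$ of $B$ is $\mz_2^2$. It contains a central involution of $H$, which $t$ cannot centralize since $\langle H,t\rangle=\A_n$. So $V\langle t\rangle$ is dihedral of order $8$. An element of order $4$ in it has its square in $V$, and is therefore a product of $n/4$ cycles of length $4$. As $n/4$ is odd, this permutation is odd, a contradiction.
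\end{proof}

For the converse we work in the following setting.

\medskip
\noindent{\bf Assumption:} $(H,B,\tau)$ is a $p$-triple with $p\ge7$ prime, $n=|H|$ and $e=(p-1)/2$. The group $H$ acts on the left on $\Lambda=\{xB\mid x\in H\}$ with kernel $N$ and image $L$, and $S=\soc(L)$. If $N=1$, then $\tau=1$.
\medskip

The last condition loses nothing, since $(H,B,1)$ is a $p$-triple when $N=1$. We write $o$ for the point $B$ of $\Lambda$, and use a bar for images in $L$. For $K\le H$, let $K^\circ$ be the subgroup generated by the elements of order $p$ in $K$. Orbits of subgroups of $H$ are taken on $\Lambda$.

A \emph{twist} is a permutation $t$ of the set $H$ such that $t^2=1$ and $t(xb)=t(x)b^\tau$ for all $x\in H$ and $b\in B$. It induces a permutation $\pi$ of $\Lambda$. We identify $H$ with its right regular representation and put $X_t=\langle H,t\rangle$. Then $t$ normalizes $B$ and induces $\tau$ on it. Our goal is a twist with $X_t=\A_n$.

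Call $K\le H$ \emph{stable} if $t(Kx)=Kt(x)$ for all $x\in H$. Thus $X_t$ is primitive if and only if $1$ and $H$ are the only stable subgroups. For stability it suffices that $t(gx)\in Kt(x)$ for all $x$ and all $g$ in a generating set of $K$. Hence every $M\le H$ contains a unique largest stable subgroup, denoted by $K_M(t)$.

\begin{lemma}\label{lm:stable}
Let $K$ be stable. Then $\pi$ permutes the orbits of $K$, and $(B\cap K^x)^\tau=B\cap K^{t(x)}$ for all $x\in H$. If $K\le N$, then $K=1$.
\end{lemma}

\begin{proof}
We have $t(KxB)=Kt(x)B$, and $B\cap K^x$ is the stabilizer in $B$ of the coset $Kx$. This gives the first two statements. If $K\le N$, then $\tau$ permutes the conjugates of $K$. They then generate a $\tau$-invariant subgroup of $B$ normal in $H$, so $K=1$.
\end{proof}

\begin{lemma}\label{lm:AS}
If $X=X_t$ is primitive, then $X$ is almost simple, or $n=p$ and $X\le\AGL(1,p)$.
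\end{lemma}

\begin{proof}
Suppose not. Since $n_p=p$, the O'Nan--Scott theorem gives $\soc(X)=T_1\times T_2$ with $T_1\cong T_2$ simple of order $n$. The group $W=\langle H^\circ,(H^\circ)^t\rangle$ is normal in $X=WB\langle t\rangle$ and has index coprime to $p$. So $W\ge T_1\times T_2$.

If $p$ divides $|H\cap T_1|$, then $H\cap T_1\unlhd H$ and $H^\circ\le T_1$. This forces $T_1^t=T_2$ and $H^\circ=T_1=H$. Then $B=B^t\le T_1\cap T_2=1$, which is absurd. The same holds for $T_2$. So $(H\cap T_1)(H\cap T_2)$ is a normal $p'$-subgroup of $H$. It lies in $B$, hence is normalized by $t$, and so is trivial.

Therefore $H\cap\soc(X)$ embeds in $T_1$ with index dividing $2|\Out(T_1)|$. No proper subgroup of $T_1$ has such an index: by \cite[Sections 5.1 and 5.2]{KL}, the minimal degree exceeds $2|\Out(T_1)|$ except for $\A_6$ and $\PSL(3,4)$, and these have no subgroup of index $8$ and $24$, respectively. So $H$ is a full diagonal subgroup of $T_1\times T_2$. Its regularity yields a fixed-point-free automorphism of $T_1$, contrary to~\cite{Row}.
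\end{proof}

\begin{lemma}\label{lm:solv}
Every $H$ in Theorem~\ref{th:exist}(a) belongs to a $p$-triple having a twist with $X_t=\A_n$.
\end{lemma}

\begin{proof}
Let $B=\{(a_1,a_2)\in(\F_p^*)^2\mid a_1^\ell=(a_1/a_2)^k=1\}$, and let $\tau$ swap the coordinates. Let $H=\F_p\rtimes B$, where $B$ acts through $a_1$. Then $B=\langle\gamma\rangle\times\langle\nu\rangle$, where $\langle\gamma\rangle=C_B(\tau)$ has order $\ell$ and $\langle\nu\rangle=N$ has order $k$. As $N\cap N^\tau=1$, this is a $p$-triple with the required group $H$, and $\Lambda=\F_p$.

Let $\pi=(0\;1)(2\;6)(3\;4)$ if $k\equiv3\pmod4$, and $\pi=(0\;1)(2\;6)$ otherwise. Define
\[
t(z,b)=(\pi z,\,h_zb^\tau),\qquad h_0=\nu,\quad h_1=(\nu^\tau)^{-1},\quad h_2=\gamma,\quad h_6=\gamma^{-1},
\]
with $h_z=1$ for $z\notin I=\{0,1,2,6\}$. This is a twist. If $\pi$ has $u$ transpositions, then $t$ has $(p-2u)\ell$ fixed points and $p\ell(k-1)/2+u\ell$ transpositions, an even number. The Sylow $2$-subgroups of $H$ are trivial or non-cyclic. Hence $X_t\le\A_n$.

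\medskip
\noindent{\bf Claim:} $X_t$ is primitive.

Let $K\ne1$ be stable, and let $D$ be its projection to $B$. If $\F_p\le K$, then all $h_z$ lie in one coset of $D$, so $K=H$. Otherwise $\overline K\ne1$ fixes a unique point $c$ and is semiregular on the other points. By Lemma~\ref{lm:stable}, $\pi c=c$ and $K\cap N$ is $\tau$-invariant. So $D\cap N=K\cap N=1$ and $D\cong K\cong\overline K$.

Let $g_a$ be the element of $K$ projecting to $a\in D$, and let $z'=g_az$. The condition $t(g_a(z,1))\in Kt(z,1)$ says that
\begin{equation}\label{eq:solv}
a':=h_{z'}h_z^{-1}a^\tau\in D\qquad\text{and}\qquad \pi z'=g_{a'}\pi z .
\end{equation}
Taking $z=c$ gives $D^\tau=D$. So the coset $h_zD$ is constant on each orbit of $K$. If the orbit of $0$ contains some $z\notin I$, then $\nu\in D\cap N=1$. Then $k=1$, $\tau=1$ and $\pi z=z$, and \eqref{eq:solv} with $z'=0$ gives $\pi0=0$, which is false.

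Thus the orbits of $0$ and $1$ have union $\{0,1\}$ or $I$. In particular $|K|$ is even, so $4\mid\ell$ and $p\ge13$. Now $\overline K$ contains $z\mapsto2c-z$. This map does not preserve $I$, because $c\notin I$ and $I$ does not split into two pairs with equal sums. So $\{0,1\}$ is an orbit, $|K|=2$, and the orbit of $2$ leaves $I$. Hence $\gamma\in D$, contradicting $4\mid\ell$. The claim follows.

\medskip
Suppose $X_t\ne\A_n$. By Lemma~\ref{lm:AS}, either $X_t\le\AGL(1,p)$ or we are in (1), (2) or (3) of Proposition~\ref{pro:LPS}. In (3), involutions fix at most $9$ points while $t$ fixes $117$.

Let $k=1$. Then $t$ centralizes $B$ and fixes $(p-4)\ell$ of the $p\ell$ points. For $\A_p$ on $2$-subsets, $B$ is generated by a product of two cycles of odd length $\ell$. An involution centralizing it swaps the cycles and fixes only $\ell$ subsets. In the other groups no non-identity element fixes more than half of the points~\cite{GM}, so $p=7$. If $n=21$, then $t$ fixes $9$ points, whereas involutions of $\PGL(2,7)$ and $\mathrm{P\Gamma L}(3,4)$ fix at most $7$. If $n=7$, then the fixed set $\{3,4,5\}$ of $t$ is not a difference set, so $X_t$ lies in neither $\AGL(1,7)$ nor $\PSL(3,2)$.

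So $k>1$ and (1) holds, say with $s=r^f$ and $r$ prime. If $s^m=64$, then $n=63$ and $t$ fixes $3$ points, which no involution of $\PSL(6,2)$ does. So, by Zsigmondy's theorem, $r^{mf}-1$ has a primitive prime divisor $p_0$. It divides $n$, so $mf<p_0\le p$. Hence $\F_p$ lies in the Singer subgroup $\Sigma=\F_{s^m}^*/\F_s^*$. It follows that $H\cap\Sigma\le C_H(\F_p)=\F_p\times N$, so $\ell\mid mf$ and $p_0=p$. Consequently $N\le\Sigma$. The conjugate $N^t=N^\tau$ lies in $\PGL(m,s)$ and meets $\Sigma$ trivially, so $k\mid m$.

If $m$ is prime, then $k=m$ and $m^2\mid(s^m-1)/(s-1)$, which forces $m=2$. But then $4\mid\ell\mid2f$, so $s$ is a square and $4\nmid s+1=n$, a contradiction.

So $m$ is composite. Let $m_0$ be its largest proper divisor. Then $(s^{m_0}-1)/(s-1)$ divides $k\ell$, so its prime divisors divide $mf$ and are at most $m_0f$. By Zsigmondy's theorem, $(m,f)=(4,1)$ or $(s,m)\in\{(2,12),(4,6),(4,9),(8,4)\}$. In the first case $2(s+1)$ divides $16$, so $n=40$ or $400$, contrary to $p\ge7$. In the other cases $n$ has two prime divisors not dividing $mf$, which is also impossible.
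\end{proof}

From now on $H$ is insolvable. Let $\pi$ be an involution of $\Lambda$ whose only fixed point is $o$, and call its $e$ transpositions the \emph{pairs}. A \emph{random twist} is obtained as follows. Put $t(b)=b^\tau$ for $b\in B$. For each pair $\{i,\pi i\}$, fix $x\in i$ and choose $t(x)$ uniformly in the coset $\pi i$, independently for distinct pairs. These choices extend to a unique twist.

Put $\kappa_1=1$, $\kappa_2=3$, $\kappa_3=4$ and $\kappa_c=2$ for $c\ge4$.

\begin{lemma}\label{lm:count}
Let $M\le H$ and let $t$ be a random twist.
\begin{enumerate}[\rm (1)]
\item Let $O$ and $\pi O$ be orbits of $M$, possibly equal, whose union consists of $c+1\ge2$ orbits of $\pi$. Put $\rho=|O||B|/|M|$. Then $K_M(t)$ is transitive on $O$ with probability at most $\kappa_c\rho^{-c}$, where $\kappa_2$ is replaced by $6$ if $|O|=6$.
\item If $M\le B$, then $K_M(t)$ fails to preserve a given pair with probability at most $2/|B:M|$.
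\item $K_M(t)$ is transitive on $\Lambda$ and of index at least $\mu$ in $H$ with probability at most $|H:M|^{-1}\mu^{1-e}$. In particular, it is transitive with probability at most $|H:M|^{-e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset\Lambda$ be a union of $c$ pairs, and condition on the values of $t$ on the union $U$ of the cosets outside $Z$. There remain $|B|^c$ equally likely twists. The \emph{record} of $t$ consists of $K=K_M(t)$ and the permutation that $t$ induces on the right cosets of $K$. If $x\in i$, the record leaves at most $|K|/|Ki|$ values for $t(x)$. So, if the orbits of $K$ meeting $Z$ have length $s$, the record has probability at most
\begin{equation}\label{eq:rec}
\left(\frac{|K|}{s|B|}\right)^c .
\end{equation}
Call a subgroup \emph{good} if none of its orbits lies in $Z$.

\medskip
\noindent{\bf Claim:} Let $t$ and $t'$ agree on $U$, and put $K=K_M(t)$ and $K'=K_M(t')$. If $J=K\cap K'$ is good, then $t$ and $t'$ have the same record.

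Every coset $Jx$ meets $U$. Let $K'x=K'y$, and choose $x_0\in Jx\cap U$ and $y_0\in Jy\cap U$. Then
\[
t(x)\in Kt(x_0),\qquad t(x_0)=t'(x_0)\in K't'(y_0)=K't(y_0),\qquad t(y_0)\in Kt(y).
\]
So $\langle K,K'\rangle\le M$ is stable for $t$, whence $K'\le K$. By symmetry $K=K'$. Finally $Kt(x)=Kt(x_0)=Kt'(x_0)=Kt'(x)$, proving the claim.

\medskip
For (3), take $Z=\Lambda\setminus\{o\}$. Subgroups of order $p$ are good, so the groups of distinct records share no Sylow $p$-subgroup. Let $P$ be a Sylow $p$-subgroup of $M$. A transitive $K\le M$ has at least $|K|/|N_M(P)|$ Sylow $p$-subgroups. Hence $\sum|K|\le|M|$, summed over the records with $K$ transitive. By \eqref{eq:rec} each such record has probability at most $(|K|/|H|)^e$, and (3) follows.

Let $\gamma(K)$ be the probability that $c$ random elements of $K$ generate a good subgroup. By the claim,
\begin{equation}\label{eq:sum}
\sum_{\text{records}}\gamma(K)|K|^c\le\gamma(M)|M|^c .
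\end{equation}
For (2), let $Z=\{i,\pi i\}$ be the given pair, and suppose that $K$ does not preserve it. If $\pi i\notin Ki$, then $s\ge2$ and $\gamma(K)\ge(1-1/s)^2$. Otherwise $s\ge4$ and $\gamma(K)\ge1-3/s$. In both cases $\gamma(K)\ge1/(2s)$, and (2) follows from \eqref{eq:rec} and \eqref{eq:sum}.

For (1), obtain $Z$ from $O\cup\pi O$ by removing one orbit of $\pi$, namely $\{o\}$ if $o\in O$. If a stable group $K$ is transitive on $O$, it is also transitive on $\pi O$. By \eqref{eq:rec} and \eqref{eq:sum}, it suffices to bound $\gamma(M)/\gamma(K)$ by the stated constant for such $K$.

Let $c=1$, and consider the group induced on $O\cup\pi O$. If $|O|=2$, then $\gamma$ is $1/2$ for $\mz_2$ and $1/4$ for $\mz_2^2$. If $|O|=3$, it is $2/3$ for $\mz_3$ and $1/3$ for $\Sy_3$. If $|O|=4$, it is $1/2$ for every transitive group, except that it is $3/4$ for two of the cyclic ones. So $\gamma(K)\ge\gamma(M)$.

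Let $c\ge2$, and let $g_1,\dots,g_c$ be random elements of $K$. Let $z_j$ be the number of orbits of $\langle g_1,\dots,g_j\rangle$ inside $Z\cap O$. These orbits and the rest of $O$ partition $O$ into $z_j+1$ parts. The element $g_{j+1}$ preserves a part $Y$ with probability at most $|Y|/|O|$, so on average it preserves at most one part. Every other part is merged with another one. Hence $\mathbb E z_{j+1}\le\frac12\mathbb E z_j$. The same holds for $\pi O$, so $1-\gamma(K)\le|Z|/2^c=2c/2^c$. This settles $c\ge3$.

Finally let $c=2$. If $|O|=3$, a subgroup that is not good fixes one of six points, so $1-\gamma(K)\le6/3^2$. If $|O|=5$, it fixes a point or a $2$-subset of $O$, so $1-\gamma(K)\le15/5^2$. If $|O|=6$, a point of $Z$ is fixed by $g_1$ with probability $1/6$ and sent to another point of $Z$ with probability $1/2$. So $\mathbb E z_1\le4(\frac16+\frac14)=\frac53$ and $1-\gamma(K)\le\frac56$.
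\end{proof}

\begin{lemma}\label{lm:trans}
Let $P_0$ be the probability that some proper transitive subgroup of $H$ is stable. Then $P_0<0.65$ if $L=\PSL(3,2)$; $P_0<0.14$ if $S=\A_7$; $P_0<0.29$ in the projective case with $p\ge17$; and $P_0<0.04$ otherwise.
\end{lemma}

\begin{proof}
Let $K$ be such a subgroup and put $D=K\cap B$. Then $D^\tau=D$ by Lemma~\ref{lm:stable}. If $W\le D$ is $\tau$-invariant and normal in $K$, then its normal closure in $H=KB$ lies in $B$ and is $\tau$-invariant, so $W=1$. Thus $(K,D,\tau)$ is a $p$-triple. Put $Q=1$ outside the projective case. We apply Lemma~\ref{lm:count}(3) to three kinds of $K$.

\medskip
\noindent{\bf Case 1:} $S\not\le\overline K$.

If $S\ne\A_p$, then $\overline K$ lies in a conjugate of one subgroup of index at least $p+1$. This subgroup is $\PSL(2,11)$ for $L=\M_{11}$, and a Sylow $p$-normalizer otherwise (see \cite{Kan} for the projective case). The contribution to $P_0$ is at most $(p+1)^{1-e}$.

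If $S=\A_7$, the conjugates of $\PSL(3,2)$ and $\AGL(1,7)\cap L$ contribute at most $30/15^3+120^{-2}<0.01$. Let $S=\A_p$ with $p\ge11$. The subgroups of $\Sy_p$ that are maximal among transitive groups not containing $\A_p$ form fewer than $p$ classes. A class whose members meet $L$ in index $m\ge p$ has at most $2m$ members. So the contribution is at most $2p^{2-e}<0.002$.

\medskip
\noindent{\bf Case 2:} $S\le\overline K$ and $KQ\ne H$.

In cases (2) and (3) of Proposition~\ref{pro:stab}, $K$ contains $H^\circ\cong S$. If $N\ne1$, then $D$ contains $(H^\circ\cap B)'=\soc(N^\tau)$, and hence $\soc(N)$. So $K\ge H'$. Now $|H:H'|\le2$ unless $H=\Sy_p\times\Sy_{p-1}$, where $\tau$ swaps the two factors of $B/B'$. So all such $K$ lie in one subgroup of index $2$, and the contribution is at most $2^{-e}$.

Consider the projective case, and put $B^\circ=B\cap H^\circ$. We have $[N,N^\tau]\le N\cap N^\tau\le Q$, and $N^\tau\not\le N$ unless $N=1$. So the normal subgroup $C_H(N/Q)$ is transitive and contains $H^\circ$. Thus $H^\circ Q/Q$ is an extension of a central $r'$-group by $S$, and it follows that $K^\circ Q=H^\circ Q$. It also follows that $B^\circ Q/Q$ has a normal $r$-subgroup mapping onto $O_r(L_o)$, so $O_r(B)\le B^\circ Q\le DQ$. Hence $DQ=DO_r(B)$ is $\tau$-invariant, and $KQ$ contains the normal subgroup $H^*=H^\circ(B^\circ)^\tau Q$ of $H$.

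Since $[N,(B^\circ)^\tau]\le H^*$, the group $NH^*/H^*$ is a quotient of $\widehat N/[\widehat N,\GL(d-1,q)]$. Also $H/NH^*\cong L/S$ is cyclic. If $p=7$ or $13$, this gives $|H:H^*|\le2$ and a contribution of at most $2^{-e}$. In general $H/H^*$ has a normal series with three cyclic factors. So its maximal subgroups have prime index, and at most $1+s+s^2$ of them have index $s$. For $p\ge17$ the contribution is at most $\sum_{s\text{ prime}}(1+s+s^2)s^{-8}<0.03$.

\medskip
\noindent{\bf Case 3:} $KQ=H$.

Here $K\cap Q=O_r(K)$, so $|H:K|=|Q|/|O_r(K)|$. Let $\mu>1$ be the least value that Proposition~\ref{pro:stab}(4) allows for this ratio. The list there gives $\mu\ge q$ and $\mu^{d+1}\ge|Q|$.

Let $M\ge K$ be maximal in $H$. Then $W=M\cap Q$ is normal in $H$, and $V=Q/W$ is a chief factor complemented by $M$. Suppose $H/Q$ has $\delta$ generators, where $2\le\delta\le e$. Then each $W$ arises from at most $|V|^\delta$ subgroups $M$. The duals of the factors $V$ are distinct minimal submodules of the dual of $Q/\Phi(Q)$, so $\sum_W|V|\le2|Q|$. The contribution is therefore at most
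\begin{equation}\label{eq:supp}
\sum_W|V|^{\delta-1}\max(|V|,\mu)^{1-e}\le2|Q|\mu^{\delta-1-e}.
\end{equation}
The groups $L$ and $\widehat N$ need at most $3$ and $4$ generators, and $\widehat N$ is metacyclic if $d=2$. So for $p\ge17$ we may take $\delta=7$, or $\delta=5$ when $p=17$. Then \eqref{eq:supp} is at most $2q^{d+\delta-e}\le1/4$.

Let $p=7$ or $13$. Then $H/Q$ is a central product of a quasisimple group and a solvable $2$-generator group, so we may take $\delta=2$. Note that $B$ is irreducible on the section $Q/(N\cap N^\tau)$ of order $q^2$.

Let $p=13$. If $|Q|\le27$, there are at most two subgroups $W$, and at most one has $|V|=3$. The left side of \eqref{eq:supp} is then at most $3^{-4}+9^{-4}$. If $|Q|=3^6$, then $\mu=27$ and the right side is smaller still.

Let $p=7$. If $H/Q\cong\SL(3,2)$, there is at most one $W$ with $|V|=8$, at most one with $|V|=2$, and no other. The contribution is at most $5/8$, and Case~2 does not occur. Otherwise $(|Q|,\mu)=(2^6,2^4)$ or $(2^{20},2^{14})$, and the contribution is at most $1/2$.

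Adding the three contributions gives the lemma.
\end{proof}

\begin{lemma}\label{lm:prim}
For a suitable $\pi$, the group $X_t$ is primitive with positive probability.
\end{lemma}

\begin{proof}
We first choose $\pi$. In the projective case with $d\ge3$, we require that no pair is collinear with $o$, and put $w=p-q-1$. If $L=\PSL(2,11)$, we identify $\Lambda\setminus\{o\}$ with the $2$-subsets of a $5$-set, require that the two members of each pair intersect, and put $w=6$. In all other cases $L$ is $3$-transitive; we require nothing and put $w=p-2$. Such \emph{admissible} involutions $\pi$ exist, and the $B$-orbit of each $(i,\pi i)$ with $i\ne o$ has length $2ew$. Let $A_\pi$ be the subgroup of $L$ preserving every pair. Choose $\pi$ admissible with $|A_\pi|$ least.

\medskip
\noindent{\bf Claim:} $A_\pi=1$ unless $S$ is $\A_p$, $\PSL(3,2)$ or $\PSL(2,11)$.

In the remaining groups every non-identity element moves at least $8$ points. Let $1\ne g\in A_\pi$, and take three pairs $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$ moved by $g$. We can label them so that replacing them by $\{a',b\}$, $\{b',c\}$, $\{c',a\}$ gives an admissible $\pi'$. Only the projective case with $d\ge3$ needs care. If a line through $o$ meets all three pairs, put $a,b,c$ on it. If a line through $o$ meets exactly two, put $a,b$ on it and choose $c$ off the line $ob'$. Otherwise any labelling works.

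For $g'\in A_{\pi'}$, the commutator $[g,g']$ moves at most six points and so is trivial. This forces $g'$ to fix the six points. Hence $A_{\pi'}<A_\pi$, a contradiction, and the claim holds.

\medskip
A nontrivial intransitive stable subgroup $K$ is of one of four types:
\begin{enumerate}[\rm (1)]
\item $K$ moves $o$;
\item $K\le B$, and $K$ does not preserve a pair $\{a,\pi a\}$ fixed in advance;
\item $K\le B$ preserves $\{a,\pi a\}$ but not every pair;
\item $1\ne\overline K\le A_\pi$.
\end{enumerate}
Let $P_j$ be the probability that type $(j)$ occurs. We must show that $P_0+\dots+P_4<1$.

In type (1), the orbit $O$ of $o$ consists of $o$ and $c$ pairs, with $1\le c<e$. Apply Lemma~\ref{lm:count}(1) with $M$ the stabilizer of $O$ in $H$. Then $\rho=|B:M\cap B|$ is the number of $B$-images of $O$. These images cover the $B$-orbit of $(i,\pi i)$, so $2c(2c-1)\rho\ge2ew$. Also $\rho$ is a multiple of $2c+1$, since $p$ divides $|H:M|$. Let $\rho_c$ be the least multiple of $2c+1$ that is at least $ew/(c(2c-1))$. Then
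\begin{equation}\label{eq:P1}
P_1\le\sum_c\kappa_c\binom ec\rho_c^{-c},
\end{equation}
summed over those $1\le c<e$ for which $2c+1$ divides $|L|$.

In type (2), let $O$ be the orbit of $a$, so that $O\cup\pi O$ consists of $c+1\ge2$ pairs. Let $M$ be the stabilizer in $B$ of both $O$ and $\pi O$. There are $\binom{e-1}c$ choices with $O=\pi O$, and the same covering argument gives $\rho\ge2ew/(2c+1)$. There are $2^c\binom{e-1}c$ choices with $O\ne\pi O$, and for them $\rho\ge2ew/(c+1)$. With $\kappa_2'=6$ and $\kappa_c'=\kappa_c$ otherwise, we get
\begin{equation}\label{eq:P2}
P_2\le\sum_{c=1}^{e-1}\binom{e-1}c\frac{\kappa_c(c+1)^c+\kappa_c'(c+\frac12)^c}{(ew)^c}.
\end{equation}

In type (3), $K$ fails to preserve at least two of the other $e-1$ pairs, so it suffices to test $e-2$ of them. The stabilizer of $\{a,\pi a\}$ in $B$ has index $ew$. By Lemma~\ref{lm:count}(2),
\begin{equation}\label{eq:P3}
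P_3\le2(e-2)/(ew).
\end{equation}

\medskip
\noindent{\bf Case 1:} $S$ is not $\A_p$, $\PSL(3,2)$ or $\PSL(2,11)$.

Here $P_4=0$. Lemma~\ref{lm:trans} and \eqref{eq:P1}--\eqref{eq:P3} give the upper bounds in Table~\ref{tb:prob}, whose rows have sum less than $1$. For $\M_{11}$ we replace $\rho_2$ by $\binom{10}3/\binom43=30$, as $B$ is $3$-transitive on $\Lambda\setminus\{o\}$.

For the last row, we have $w\ge64$ and $w\ge5e/3$, and we use $\binom ec\le e^c/c!$. The two lower bounds on $\rho_c$ give $e/\rho_c\le\min\{c(2c-1)/64,\sqrt{3c/5}\}$. In \eqref{eq:P2} we use $(c+1)/w\le\min\{(c+1)/64,3/5\}$. The resulting series do not depend on $p$.

\begin{table}[ht]
\centering
\caption{Upper bounds in Case 1}\label{tb:prob}
\begin{tabular}{lllllll}
\hline
$L$&$e$&$w$&$P_0$&$P_1$&$P_2$&$P_3$\\ \hline
$\M_{11}$&5&9&0.04&0.15&0.53&0.14\\
$\M_{23}$&11&21&0.04&0.33&0.22&0.08\\
projective, $p=13$&6&9&0.04&0.12&0.58&0.15\\
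projective, $p=17$&8&15&0.29&0.28&0.31&0.10\\
projective, $p=31$&15&$\ge25$&0.29&0.23&0.18&0.07\\
projective, $p\ge73$&$\ge36$&$\ge64$&0.29&0.08&0.08&0.04\\ \hline
\end{tabular}
\end{table}

\medskip
\noindent{\bf Case 2:} $L=\PSL(3,2)$.

In type (1), the orbit of $o$ would be a triangle. Then $K$ would have a unique fixed point, which $\pi$ would have to fix. So $P_1=0$.

The group $L_o=\Sy_4$ acts on the other six points as on the edges of a tetrahedron, and no pair consists of opposite edges. A nontrivial $2$-subgroup has orbit lengths $1^22^2$, $1^24$, $2^3$ or $2\cdot4$. In each case an involution permuting the orbits preserves a set of two opposite edges. So the orbit lengths of $K$ are $6$ (with $\rho=6$) or $3^2$ (four possibilities, with $\rho=12$). Hence $P_2+P_3+P_4\le6/6^2+4\cdot3/12^2=1/4$, while $P_0<0.65$.

\medskip
\noindent{\bf Case 3:} $L=\PSL(2,11)$.

In type (1) we have $|O|=3$ or $5$. If $|O|=5$, then either $\rho\ge30$, or $O$ is a block of the invariant biplane and $\rho=5$. Two blocks through $o$ share exactly one more point, so at most one of them is $\pi$-invariant. Hence $P_1\le5/30+3(1/5^2+10/30^2)<0.33$.

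Now let $1\ne\overline K\le L_o=\A_5$. The groups $\mz_3$ and $\Sy_3$ fix exactly one point besides $o$, and $\mz_2$ and $\mz_2^2$ would force an inadmissible pair. So the orbit lengths of $K$ on $\Lambda\setminus\{o\}$ are $4\cdot6$ (five possibilities), $5^2$ (six possibilities) or $10$. The probability that one of the types (2)--(4) occurs is thus at most $5/20+6\cdot2/30^4+2/10^4<0.26$, while $P_0<0.04$.

\medskip
\noindent{\bf Case 4:} $S=\A_p$.

For $p=7$, the exact values of $\rho$ give
\[
P_1\le\frac3{15}+\frac{3\cdot3}{15^2},\qquad P_2\le\frac2{60}+\frac4{180}+\frac6{6^2}+\frac{4\cdot3}{60^2},\qquad P_3\le\frac2{15},
\]
with sum less than $0.6$. Let $p\ge11$. Then $\rho\ge\binom{2e}2=ew$ in type (1), and $\rho\ge2ew$ in type (2) unless $O=\Lambda\setminus\{o\}$. Since $\sum_c\kappa_c'/(c!\,9^c)<0.15$, we get $P_1+P_2+P_3<3\cdot0.15+2/10^4+2/9<0.68$. As $P_0<0.14$, it remains to prove $P_4<0.16$.

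Let $K$ be of type (4), and let $g\in K$ with $\overline g\ne1$. For a pair $\{i,\pi i\}$, take $x\in i$ and put $y=t(x)$, which is uniform in $\pi i$. Then $K$ contains $g^*=t(gx)y^{-1}$.

Suppose $N=1$, so $\tau=1$. If $g$ fixes $i$, then $g^*=yx^{-1}gxy^{-1}$ is uniform in a class of involutions of the stabilizer $H_{\pi i}$. It lies in $A_\pi$ with probability at most $(e-1)/\binom{2e}2\le1/(2e)$. If $g$ moves $i$, then $gg^*=(gxy^{-1})^2$ is the square of a uniform element of $H_{\pi i}$. It fixes $o$ with probability $1/e$. The pairs are independent, so summing over $g\in A_\pi$ gives $P_4\le(3/(2e))^e\le1/8$.

Suppose $N\ne1$. Let $\psi:H\to\Aut(N)$ be the conjugation action. It is injective on $N$ and trivial on $N^\tau$. Since $K^\tau=K$, we have $K\le J=\{b\in B\mid\overline{b^\tau}\in A_\pi\}$, and $|\psi(J)|\le2^e$. Choose $i$ moved by $\overline g$. Then $g^*=x(y^{-1}gx)^\tau y^{-1}$. So $\psi(g^*)$ depends only on $\overline g$ and $y$, and it takes $|N|$ distinct values as $y$ runs over a coset of $N$. Hence $P_4\le(2^e-1)2^e/|N|\le56/360<0.16$.
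\end{proof}

\begin{lemma}\label{lm:alt}
If $t$ is one of the twists considered in Lemma~\ref{lm:prim} and $X_t$ is primitive, then $X_t=\A_n$.
\end{lemma}

\begin{proof}
As $H$ is insolvable, its Sylow $2$-subgroups are non-cyclic. So $H\le\A_n$ and $4\mid n$. The fixed set of $t$ is $C_B(\tau)$, so $t$ is even provided that $4$ divides $|C_B(\tau)|$.

Suppose it does not. Then $\tau\ne1$, so $N\ne1$. A Sylow $2$-subgroup of $B\rtimes\langle\tau\rangle$ contains an involution with centralizer of order $4$, so it is dihedral or semidihedral. Hence a Sylow $2$-subgroup of $H$ is dihedral or quaternion, and $S$ is $\A_7$, $\PSL(3,2)$ or $\PSL(2,11)$. But then Proposition~\ref{pro:stab} shows that $H$ has a section $\mz_2^3$, a contradiction. Thus $X_t\le\A_n$.

By Lemma~\ref{lm:AS}, it remains to exclude (4), (5) and (6) of Proposition~\ref{pro:LPS}. In (4) and (6) we have $N=1$, so $t$ centralizes $B$.

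In (4), let $\Sigma$ be the set of $p$ letters moved by $H'$, and let $z\in\Sigma$ be the letter fixed by $B$. Then $t$ fixes $\Sigma\setminus\{z\}$ pointwise, and $B$ fixes $z^t$. So $X_t=\langle H',B,t\rangle$ preserves $\Sigma\cup\{z^t\}$, contradicting $m\ge p+2$.

In (5), $B$ is parabolic, hence self-normalizing in $\PSL(5,2)$. So $t$ lies in the unique class of outer involutions of $\PSL(5,2).2$, with centralizer $\mz_2\times\Sy_6$. The point stabilizer is $\mz_{31}\rtimes\mz_{10}$, so $t$ fixes $1440\cdot31/310=144$ points. Then $C_B(\tau)$ has index $5$ in $\Sy_6$, which is impossible.

In (6), $X_t$ acts semilinearly on the orthogonal space $V$. An element of order $3$ in $H'=\SL(2,16)$ has a non-degenerate fixed space with no non-singular vector, so this space is $0$. By Higman's theorem \cite[Theorem 8.2]{Hig}, $V$ is a direct sum of natural modules $\F_{16}^2$ for $H'$. The only additive endomorphisms of $\F_{16}^2$ commuting with the Borel subgroup $B\cap H'$ are the scalars. So $t$ centralizes $H'$, and $H'\unlhd X_t$, a contradiction.
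\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:exist}.} Necessity is Lemma~\ref{lm:nec}. If (a) or (b) holds, then Lemmas~\ref{lm:solv}, \ref{lm:prim} and~\ref{lm:alt} give a twist with $\langle H,t\rangle=\A_n$. Since $t$ normalizes $B$ but not $H$, we have $H\cap H^t=B$. So the coset graph has valency $p$. As $H$ is regular on the $n$ letters, $\A_{n-1}$ is regular on the vertices.\qed

\section{Proof of Theorem~\ref{th:main}}

It remains to remove the groups of Table~\ref{tb:LL} and the radical $R$.

\begin{lemma}\label{lm:red}
In Proposition~\ref{pro:red}(2), either $\Gamma$ is complete, or $R=1$ and $(X,G)=(\A_n,\A_{n-1})$.
\end{lemma}

\begin{proof}
Assume that $\Gamma$ is not complete. Put $H=X_v$, and use the notation of Proposition~\ref{pro:stab}. The group $H$ is insolvable, being normal in $\Aut(\Gamma)_v$ and transitive on the neighbours of $v$. As $\Gamma$ is not bipartite and has prime valency, $R$ is semiregular. So $G$ and $H$ embed in $T$. Their images have product $T$ and meet in a group of order $|R|$, and
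\begin{equation}\label{eq:order}
|H|=|T:G|\,|R|,\qquad |R|\text{ divides }|G|.
\end{equation}
Since $X$ is perfect, it is the normal closure of $G$. Moreover $X/[R,X]$ is quasisimple and $[R,X,X]=[R,X]$. So, if $R$ is not central, then

\smallskip
$(*)$ some chief factor $V$ of $X$ inside $R$ is a nontrivial module for a covering group of $T$.
\smallskip

Let $(T,G)=(\A_n,\A_{n-1})$. In $(*)$ we would have $|V|=s^a$ with $s$ prime and $a\ge n-2$, by \cite[Proposition 5.3.7]{KL}. But $s^{n-2}\nmid(n-1)!/2$. So $R$ is central. The double cover of $\A_n$ does not split over $\A_{n-1}$, whence $R=1$.

Now suppose that $(T,G)$ is in Table~\ref{tb:LL}. Write $q_0=r^{f_0}$ with $r$ prime. Then $d$ is prime and $f_0$ is a power of $d$.

We first bound $|R|_{r'}$. A non-central chief factor of $X$ in $R$ of order $s^a$, with $s\ne r$, gives $G\le\GL(a,s)$ with $s^a$ dividing $|G|$. The Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL} leave only $G=\PSL(2,9)$, $\PSU(4,3)$ and $\mathrm G_2(2)'$, with $s^a$ dividing $2^3$, $2^7$ and $3^3$, respectively. In these cases $|G|$ does not divide $|\GL(a,s)|$. So all chief factors in $R$ of order coprime to $r$ are central. Hence $R$ has a normal Sylow $r$-subgroup, modulo which $X$ is quasisimple. If $\widetilde T$ is the simply connected group corresponding to $T$, then \eqref{eq:order} shows that
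\begin{equation}\label{eq:rprime}
|H|_{r'}\ \text{ divides }\ |\widetilde T|_{r'}/|G|_{r'}.
\end{equation}

Next we show that $S=\PSL(d,q_0)$. The order of $r$ modulo $p$ is $df_0$, and the natural module of $T$ has dimension less than $3df_0$ over $\F_r$. So a subgroup $P$ of order $p$ has at most two nontrivial constituents on it, and $|N_T(P):C_T(P)|$ divides $2df_0$. If $S=\A_p$, then $(p-1)/2$ divides $2df_0$, so $p=13$ or $17$; the prime $11$ then violates \eqref{eq:rprime}. Since $p\ne11,23$, we have $S=\PSL(d',q')$ with $d'\in\{2,d\}$. If $d'=2$, then $p-1$ is a power of $2$, and so $d=2$. Thus $d'=d$ and $q'=q_0$.

Let $d$ be odd, so that $|S|_{r'}=\prod_{i=2}^d(q_0^i-1)$. In Rows 4, 5 and 7, the right side of \eqref{eq:rprime} is $q_0^d-1$ times $(4,q^m+1)$, $(2,q-1)$ and $(m-1,q-1)$, respectively. Each of these factors is less than $q_0^2-1$, a contradiction. In Row 6 the right side is at most $4(q^m-1)(q^{m-1}-1)$, which is too small if $m=d$. If $m>d$, a primitive prime divisor of $q^{m-1}-1$ divides $|T:G|$ but not $|\mathrm{P\Gamma L}(d,q_0)|$, and hence not $|H|$. This contradicts \eqref{eq:order}. In Row 8, \eqref{eq:rprime} gives $|G|_{r'}\le q^{d+1}-1$. So $G=\PSL(2,q^{(d+1)/2})$, and $|R|_r\le|G|_r<q^{d+1}$.

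Let $d=2$, so that $r=2$ and $f_0\ge4$. By Proposition~\ref{pro:stab}, $|H|_2\le|Q|q_0f_0^2$ with $|Q|\le q_0^3$. Also $f_0^2\le q_0$, strictly so in Row 2. In Row 3, the only proper parabolic subgroups of order divisible by $p$ have unipotent radical of order $q^5$; so $|Q|\le q_0^2$ there, by the Borel--Tits theorem. Now \eqref{eq:order} gives the following bounds, where for Row 1 with $m=2$ we use $|R|_2\le|G|_2$:
\[
\begin{array}{l|cccccc}
\text{Row}&1\ (m=2)&1\ (m\ge4)&2&3&4&5\\ \hline
|R|_2&\le q^3&\le q^{3m+1}&<q^{10}&\le q^5&\le q^{3m/2}&\le q^{3m/2+1}\\
\text{smallest module}&q^6&q^{4m}&q^{10}&q^6&q^{2m}&q^{2m}
\end{array}
\]
The last line is the least order of a nontrivial module in characteristic $r$ for a covering group of $T$; in Row 8 this order is $q^{d+1}$. See \cite[Section 5.4]{KL}.

In every surviving case, then, $(*)$ is impossible and $R$ is central. So $|R|$ divides the order of the Schur multiplier of $T$. By Proposition~\ref{pro:LWX}, $T=\Omega(7,3)$. But this group occurs only in Row 4 with $d=3$, which has been excluded.
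\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}.} Suppose that $G$ has such a graph $\Gamma$, and that neither (3) nor (4) holds. By Theorem~\ref{th:ZFYW} for $p=7$, and by Proposition~\ref{pro:red} and Lemma~\ref{lm:red} for $p\ge11$, we have $G=\A_{n-1}<\A_n\le\Aut(\Gamma)$ with $\A_n$ arc-transitive. Theorem~\ref{th:exist} gives (1) or (2).

Conversely, in cases (1) and (2) Theorem~\ref{th:exist} gives a graph, and it is non-normal because $\A_{n-1}$ is not normal in $\A_n$. In case (3) take the complete graph. In case (4), following \cite{YFZC}, let $(X,H)$ be $(\PSL(2,11),\mz_{11})$, $(\PSL(2,29),\mz_{29}\rtimes\mz_7)$ or $(\M_{23},\mz_{23})$. Then $X=GH$ and $G\cap H=1$. The only maximal subgroup containing $H$ is $N_X(\mz_p)$. Choose an involution $t$ outside it that normalizes a Hall $p'$-subgroup of $H$, and take the coset graph.\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{co:explicit}.} Let $L$ be transitive of degree $p$ with point stabilizer $L_o$. Then $(L,L_o,1)$ is a $p$-triple. So is $(L\times L_o,L_o\times L_o,\tau)$, where $\tau$ swaps the factors. For $L=\Sy_p$ we may also restrict to the elements whose two components have equal sign. This realizes every order in Proposition~\ref{pro:stab}(2) and (3) except that of $\M_{11}\times\A_6$. That group belongs to no $p$-triple, since $B/N\cong\M_{10}$ would be isomorphic to $B/N^\tau\cong\mz_2\times\A_6$.\qed

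\medskip
\noindent{\bf Proof of Corollary~\ref{co:seven}.} For $p=7$, Theorem~\ref{th:main}(1) gives $n=7$, $21$ and $63$, and cases (3) and (4) do not arise. By Proposition~\ref{pro:stab}, case (2) allows at most the other eleven numbers in \eqref{eq:list}. The triples in the previous proof, with $L=\PSL(3,2)$, $\A_7$ or $\Sy_7$, give seven of them. For the last four we exhibit a $7$-valent graph, an arc-transitive group and an involution reversing an edge.

For $n=1344$, take $\PSL(4,2).2$ on the point--plane incidence graph of $\mathrm{PG}(3,2)$, with a symplectic polarity. For $n=64512$, take $\PSL(5,2).2$ on the line--plane incidence graph of $\mathrm{PG}(4,2)$. The polarity of the standard dot product swaps a totally isotropic line with a plane containing it.

For $n=2688$, take $\M_{22}.2$ on the $330$ octads avoiding two given points, two octads being adjacent when disjoint. Two disjoint octads are swapped by an element of the group $\mz_2^4\le\M_{22}$ that fixes the other eight points.

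For $n=2^{24}\cdot63$, take $\mathrm F_4(2).2$ on the incidence graph of the two middle types of the building of $\mathrm F_4(2)$. The graph automorphism of order $2$ normalizes a Borel subgroup, and so reverses an edge.\qed

\end{document}
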